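\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\betac}{\beta_{\mathrm c}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
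\newtheorem{corollary}[theorem]{Corollary}

\title[Analyticity in infinite range Ising models]{Analyticity in low temperature Ising models with infinite range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note removes the finite range assumption from the main result of~\cite{Ott2}. For every summable, translation invariant, ferromagnetic pair interaction on $\Z^d$ whose support is not contained in a line, the pressure of the Ising model at $h=0$ is analytic in $\beta$ on the whole of $(\betac,\infty)$. So are the spontaneous magnetization and all correlation functions of the plus state.
\end{abstract}

\maketitle

\section{Introduction}

Ott~\cite{Ott2}, building on~\cite{Ott1}, proved that the pressure of a finite range random cluster model is analytic under two hypotheses: exponential weak mixing and exponential decay of finite connections. Using~\cite{Bod,DGR,Pis}, he deduced that the pressure of the finite range Ising ferromagnet is analytic in $\beta$ for $h=0$ and $\beta>\betac$. He asked for an extension to interactions of infinite range.

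D'Alimonte and Gassmann~\cite{DG} have since refined his expansion. They obtain, for the nearest-neighbour model, analyticity of the spontaneous magnetization and a common radius of analyticity for all local observables. For infinite range, the results we know of in this regime are perturbative. The cluster expansion for power law couplings converges at sufficiently low temperature: see~\cite{ABMRW} for $d\geq2$ and~\cite{BC} for $d=1$.

We treat all $\beta>\betac$ and all summable interactions that are not one-dimensional. No rate of decay and no regularity is assumed. In this generality exponential mixing is false, because truncated correlations decay no faster than the coupling. Accordingly, the proof uses neither Glauber dynamics nor a cluster expansion. It combines a uniform bound on the susceptibility, an exploration that removes a droplet at a cost proportional to its boundary, and a contraction argument at complex temperature.

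\section{Ising model, random cluster model and main results}

\subsection{Some notations}\label{sec:not}

An \emph{interaction} is a function $J:\Z^d\to[0,\infty)$ with $J_0=0$, $J_x=J_{-x}$ and $\sum_xJ_x<\infty$. An \emph{edge} is a pair $e=\{x,y\}$ with $J_e:=J_{x-y}>0$. We write $\sigma_A=\prod_{x\in A}\sigma_x$, $M_A=|A|^{-1}\sum_{x\in A}\sigma_x$, and $J(R)=\sum_{e\in R}J_e$ for a set of edges $R$.

After coarse graining we use the usual graph structure of $\Z^d$, $d\geq 2$. Its nearest-neighbour pairs are called \emph{bonds}, and sites at sup-distance one are \emph{star-neighbours}. The set $\partial S$ of bonds leaving a finite set $S$ satisfies $|S|\leq|\partial S|^2$. To \emph{fill} a finite connected set is to add the finite components of its complement. The boundary of a filled set is a \emph{contour}. Its size is at least the diameter of the set, and at most $C_d^{\,n}$ contours of size $n$ surround a given site. ``Peierls' argument'' means a union bound over contours.

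\subsection{Ising model}

For finite $V$, let
\[
Z^+_{V,\beta}=\sum_{\sigma}\exp\Big(-\beta\sum_eJ_e(1-\sigma_e)\Big),
\]
where the sum is over the configurations $\sigma\in\{\pm1\}^{\Z^d}$ equal to $+1$ outside $V$. Let $\av{\cdot}^+_{V,\beta}$ be the corresponding expectation and $\av{\cdot}^+_\beta$ its infinite volume limit, which is ergodic. Set
\[
\psi(\beta)=\lim_{V\uparrow\Z^d}\frac1{|V|}\log Z^+_{V,\beta},\qquad m(\beta)=\av{\sigma_0}^+_\beta,\qquad\betac=\inf\{\beta:m(\beta)>0\}.
\]
The limit is along cubes. It differs from the usual pressure at $h=0$ by a linear function of $\beta$. Free boundary conditions are denoted $\av{\cdot}^0_{V,\beta}$.

Besides Griffiths' inequalities, we use two known facts. First, if the support of $J$ generates $\Z^d$, every translation invariant Gibbs state is a mixture of the plus and minus states~\cite{Rao}. Hence
\begin{equation}\label{eq:free}
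\lim_{V\uparrow\Z^d}\av{\sigma_x\sigma_y}^0_{V,\beta}=\av{\sigma_x\sigma_y}^+_\beta\geq m(\beta)^2.
\end{equation}
Second, every finite zero field ferromagnet satisfies the following differential form of Lebowitz' inequality~\cite{Leb}, where the semicolon denotes covariance:
\begin{equation}\label{eq:leb}
\av{\sigma_x\sigma_{x'};\sigma_y\sigma_{y'}}\geq\big|\av{\sigma_x\sigma_y}\av{\sigma_{x'}\sigma_{y'}}-\av{\sigma_x\sigma_{y'}}\av{\sigma_{x'}\sigma_y}\big|.
\end{equation}
Indeed, let $\sigma'$ be an independent copy of $\sigma$ and $\xi=\sigma\sigma'$. Then \eqref{eq:leb} says that
\[
\sigma_x\sigma_{x'}\sigma_y\sigma_{y'}(1-\xi_x\xi_{x'})(1-\xi_y\xi_{y'})(1\pm\xi_x\xi_y)
\]
has non-negative mean. This holds because $\sigma$ is a ferromagnet conditionally on $\xi$.

\subsection{Random cluster model}

Consider a triple $\tau=(H,E,\pi)$. Here $H$ is a finite set of vertices, $E$ is a set of edges inside $H$, and $\pi$ is a partition of $H\cup\{\g\}$, where $\g$ is an extra vertex. Spin configurations are required to be constant on the classes of $\pi$, with $\sigma_\g=+1$. Let $p_e=1-e^{-2\beta J_e}$. The Edwards--Sokal measure $\p_\tau$ gives to $(\sigma,\omega)$, with $\omega\in\{0,1\}^E$, a weight proportional to
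\[
\prod_{e\in E}\big((1-p_e)\one_{\omega_e=0}+p_e\one_{\omega_e=1}\one_{\sigma_e=1}\big).
\]
Its marginals are an Ising measure $\av{\cdot}_\tau$ and the random cluster measure $\Phi_\tau$ with $q=2$ and wiring $\pi$. Vertices of one class always count as connected. Given $\omega$, the clusters not containing $\g$ carry independent uniform spins.

We use the standard monotonicity properties of $\Phi_\tau$~\cite{Gri}. In particular, given the other edges, $e$ is open with probability between $\tanh(\beta J_e)$ and $p_e\leq2\beta J_e$. If $E$ contains all edges inside a set $B$, then their conditional law dominates the free measure $\Phi^0_{B,\beta}$.

\subsection{Results}

Throughout, $J$ is an interaction whose support is not contained in a line.

\begin{theorem}\label{thm:main}
For every $\beta>\betac$ there is $r>0$ such that $\psi$ extends analytically to the disc $\{z\in\mathbb C:|z-\beta|<r\}$.
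\end{theorem}

Equivalently, the pressure of the random cluster model with $q=2$ and couplings $J$ is analytic throughout its supercritical phase. The same disc works for all correlations.

\begin{theorem}\label{thm:corr}
For every $\beta>\betac$ there are $r>0$ and $C<\infty$ such that:
\begin{enumerate}[label=(\roman*)]
\item $Z^+_{V,z}\neq0$ for every finite $V$ and $|z-\beta|<r$;
\item for every finite $A$, the function $z\mapsto\av{\sigma_A}^+_z$ extends analytically to $|z-\beta|<r$ and is bounded there by $C^{|A|}$.
\end{enumerate}
In particular, the spontaneous magnetization $m$ is analytic on $(\betac,\infty)$.
\end{theorem}

\subsection{Comments and related problems}

Section~\ref{sec:blocks} sets up a coarse graining. It plays the role that~\cite{Bod,Pis} play in~\cite{Ott2}. The use of Lebowitz' inequality to control a gradient by a derivative in $\beta$ comes from Lebowitz and Pfister~\cite{LP}; see also~\cite{GKPPS}.

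Section~\ref{sec:susc} bounds the susceptibility and replaces the mixing theorem of~\cite{DGR}. As in that paper, the point is that a long backbone cannot avoid the infinite cluster of a double random current.

Section~\ref{sec:explo} is where the spin flip symmetry of the perturbation matters. Some such step is necessary, since one cannot expect analyticity in $h$~\cite{Isa}. Paying for the boundary of a droplet instead of its volume is the principle of contour expansions. It was used for supercritical percolation in~\cite{GP}.

Section~\ref{sec:proof} turns a real contraction estimate into the absence of zeros. For this general strategy, in settings where mixing holds under all boundary conditions, see~\cite{DS,LSS,SS}.

Two cases remain outside our argument. One is $d=1$, where the susceptibility can be infinite above $\betac$~\cite{IN}, so that Theorem~\ref{thm:susc} fails. The other is the random cluster model with $q\neq2$, for which \eqref{eq:leb} and random currents are not available.

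\section{Coarse graining}\label{sec:blocks}

The model factorizes over the cosets of the group $\bbL$ generated by the support of $J$, so it suffices to work on $\bbL$. From now on $d\geq2$ is the rank of $\bbL$. We take $d$ linearly independent vectors of the support as coordinate vectors $\rme_1,\dots,\rme_d$. Thus $\Z^d\subset\bbL\subset\R^d$ and $J_{\rme_i}>0$. (If nearest neighbours interact, simply $\bbL=\Z^d$.) We fix $\beta>\betac$ and put $t=\min_i\tanh(\beta J_{\rme_i})$.

A \emph{box} is a set $\bbL\cap\prod_i[a_i,b_i)$ with $a_i,b_i\in\Z$. Given $L$, we tile $\bbL$ by cubes of side $L$, called \emph{blocks}, and identify the set of blocks with $\Z^d$. We take $L$ large enough for each block to be connected by its own edges. The \emph{face} of a block $B$ in direction $\rme=\pm\rme_i$ is $\{x\in B:x+\rme\notin B\}$. The edges $\{x,x+\rme_i\}$ between different blocks are \emph{links}. Links and edges inside a block are \emph{short}. A subset of a face is \emph{dense} if it contains a fraction at least $\kappa$ of the face, with $\kappa$ given by the next statement.

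\begin{theorem}\label{thm:blocks}
There are $\theta,\kappa>0$ with the following property. For every $\eps>0$ there are an arbitrarily large $L$ and a random connected subgraph $\cG$ of the block $B$, stochastically dominated by $\Phi^0_{B,\beta}$, such that:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Each $x\in B$ belongs to $\cG$ with probability at least $\theta$.
\item\label{B2} Fix a dense subset of each face of $B$, and open the links independently with probability $t$. With probability at least $1-\eps$, $\cG$ meets all these subsets, and the open links join $\cG$ to a dense subset of the adjacent face of each neighbouring block.
\item\label{B3} With probability at least $1-\eps$, two independent copies of $\cG$ share at least $\theta^2|B|$ vertices.
\end{enumerate}
\end{theorem}

\subsection{Order in boxes with free boundary conditions}

For a box $D$ as above, let $D^N=\bbL\cap\prod_i[a_i-N,b_i+N]$.

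\begin{lemma}\label{lem:order}
Let $\betac<\beta'<\beta''$ and $\eta>0$. There are $n_0$ and $N$ such that, for every cube $D$ of side $2^jn_0$ with $j\geq0$, and every $x\in D$,
\[
\av{\sigma_xM_D}^0_{D^N,\beta''}\geq m(\beta')^2-\eta.
\]
\end{lemma}

\begin{proof}
Write $m=m(\beta')$, assume $\eta<m^2/2$, and set $a(D,b)=\min_{x\in D}\av{\sigma_xM_D}^0_{D^N,b}$. Let $D$ be a box with sides in $[n,2n]$ which is the disjoint union of boxes $A$ and $A'=A+n\rme_i$. We claim that, if $b\geq\beta'$ and $a(A,b)\geq m^2/2$, then
\begin{equation}\label{eq:double}
a(D,b+n^{-1/2})\geq a(A,b)-Cn^{-1/2}.
\end{equation}
Here $C$ depends only on $J$ and $\beta'$, and $N$ is any integer larger than some $N(J)$.

Fix $x\in D$, say $x\in A$. For $s\in[b,b+n^{-1/2}]$, work with $\av{\cdot}=\av{\cdot}^0_{D^N,s}$. Put $h(y)=\av{M_D\sigma_y}$ and $u(y)=\av{\sigma_x\sigma_y}/h(y)$. By Griffiths' inequality, $h\geq m^2/4$ on $D$. Averaging \eqref{eq:leb} over $x'\in D$ gives
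\[
\frac{d}{ds}\av{\sigma_xM_D}\geq\sum_{\{y,y'\}\subset D^N}J_{y-y'}\,h(y)h(y')\,|u(y)-u(y')|.
\]
The left side has integral at most $1$, so we may fix $s$ for which the right side is at most $\sqrt n$.

Two points of $D$ at sup-distance at most $1$ are joined in $D^N$ by a translate of one of finitely many paths of edges. Along these paths $h$ is bounded below, since $h(y')\geq\tanh(sJ_{y-y'})h(y)$. The $\ell^1$ Poincar\'e inequality in $D$ therefore gives, for the mean $\bar u\in[0,4/m^2]$ of $u$ on $D$,
\[
\sum_{y\in D}|u(y)-\bar u|\leq Cn\sum_{\substack{y,y'\in D\\ \|y-y'\|_\infty\leq1}}|u(y)-u(y')|\leq Cn^{3/2}.
\]
Consequently,
\[
|\av{\sigma_x(M_A-M_{A'})}|\leq\bar u\,|\av{M_D(M_A-M_{A'})}|+Cn^{3/2-d}.
\]
The point reflection through the centre of $D^N$ preserves the measure. It maps $A$ onto $A'$ up to $O(n^{d-1})$ points. So $2\av{M_D(M_A-M_{A'})}=\av{M_A^2}-\av{M_{A'}^2}=O(1/n)$. As $d\geq2$, we get $\av{\sigma_xM_D}\geq\av{\sigma_xM_A}-Cn^{-1/2}$. Monotonicity in the volume and in $s$ gives \eqref{eq:double}.

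Starting from a cube of side $n_0$, double the $d$ sides in turn, indefinitely. The total increase of $b$ and the total loss in \eqref{eq:double} are $O(n_0^{-1/2})$. Choose $n_0$ so that they are below $\beta''-\beta'$ and $\eta/2$ respectively. Then use \eqref{eq:free} to choose $N$ such that the initial cube satisfies $a(\cdot,\beta')\geq m^2-\eta/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blocks}}

We work at a continuity point $\beta_0\in(\betac,\beta)$ of $m$, and let $\cG$ be the largest cluster under $\Phi^0_{B,\beta_0}$.

Apply Lemma~\ref{lem:order} once, with $\beta''=\beta_0$. Let $Q$ be a large cube and $x\in Q$. Boundedly many steps $\pm\rme_i$ inside $Q$ lead from $x$ to a cube $D$ as in the lemma, with $D^N\subset Q$ and $|D|\geq3^{-d}|Q|$. Hence $\av{\sigma_xM_Q}^0_{Q,\beta_0}$ is bounded below. So there is $\theta>0$ such that, for all large $Q$ and all $x\in Q$,
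\begin{equation}\label{eq:big}
\Phi^0_{Q,\beta_0}(\text{the cluster of $x$ has at least $2\theta|Q|$ vertices})\geq2\theta.
\end{equation}

Let $v_1\geq v_2\geq\dots$ be the cluster sizes under $\Phi^0_{B,\beta_0}$, divided by $|B|$. Then $\av{M_B^2}^0_{B,\beta_0}=\E\sum_iv_i^2$ and $\av{M_B^4}^0_{B,\beta_0}\geq\E(\sum_iv_i^2)^2+\E v_1^2v_2^2$. Hence
\[
\E v_2^4\leq\av{M_B^4}^+_{\beta_0}-\big(\av{M_B^2}^0_{B,\beta_0}\big)^2.
\]
Fix an integer $k$. Apply Lemma~\ref{lem:order} again, with $\beta'$ close to $\beta''=\beta_0$ and $\eta$ small. Let $L$ be the first multiple of $k$ larger than $2^jn_0+2N$, with $j$ large. Then $\av{M_B^2}^0_{B,\beta_0}\geq m(\beta')^2-2\eta$, while $\av{M_B^4}^+_{\beta_0}\to m(\beta_0)^4$ by ergodicity. So we can make the probability of $\{v_2\geq2\theta k^{-d}\}$ as small as we like.

Tile $B$ by $k^d$ cubes $Q$. The configuration in $B$ dominates independent samples of the measures $\Phi^0_{Q,\beta_0}$. Mark $x$ if the event in \eqref{eq:big} occurs in its sample. If $v_2<2\theta k^{-d}$, every marked vertex is in $\cG$. This gives \ref{B1}.

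Let $A$ contain a fraction at least $\eps_0$ of $B$, or be a subset of a face containing a fraction at least $\eps_0$ of it. The number of marked vertices of $A$ has mean at least $2\theta|A|$. Its variance is at most $|A|\max_Q|A\cap Q|\leq|A|^2/(\eps_0k)$. Given $\eps_0>0$, we can thus choose $k$ and then $L$ so that
\[
\p(|\cG\cap A|\geq\theta|A|)\geq1-\eps_0\qquad\text{for all such }A.
\]
Take $\kappa=\theta t/2$ and $\eps_0$ small. Applying this to the prescribed sets and to the faces, and the law of large numbers to the links, gives \ref{B2}. Applying it to $B$, and then to the vertex set of the first copy, gives \ref{B3}.\qed

\medskip
We now fix $\eps$, small in terms of $d$ and $\theta$ only, and the corresponding $L$. From here on, $c,C$ are positive constants that depend only on $J$, $\beta$ and these choices.

\section{Uniform bound on the susceptibility}\label{sec:susc}

A triple $\tau=(H,E,\pi)$ is a \emph{domain} if:
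\begin{itemize}
\item $H$ is a finite union of blocks;
\item $E$ contains all short edges inside $H$;
\item whenever a face of a block of $H$ is adjacent to a block outside $H$, the class of $\g$ contains a dense subset of that face.
\end{itemize}
The partition $\pi$ is otherwise arbitrary. Merging the classes of $x$ and $y$ gives a domain, denoted $\tau^{xy}$. This section proves the following bound.

\begin{theorem}\label{thm:susc}
For every domain $\tau$ and every $x\in H$,
\[
\av{\sigma_x}_\tau\geq\theta/2\qquad\text{and}\qquad\sum_{v\in H}\av{\sigma_x;\sigma_v}_\tau\leq C.
\]
\end{theorem}

It will be used through the total magnetization $\Psi(\tau)=\sum_{v\in H}\av{\sigma_v}_\tau$.

\begin{corollary}\label{cor:Psi}
For every domain $\tau$ and all $x,y\in H\cup\{\g\}$, we have $0\leq\Psi(\tau^{xy})-\Psi(\tau)\leq C$.
\end{corollary}

\begin{proof}
For $y=\g$ the difference is $\sum_v\av{\sigma_x;\sigma_v}_\tau/(1+\av{\sigma_x}_\tau)$. In general, Griffiths' inequality gives $\Psi(\tau)\leq\Psi(\tau^{xy})\leq\Psi((\tau^{x\g})^{y\g})$.
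\end{proof}

\subsection{Comparison with Bernoulli percolation}\label{sec:bern}

Let $W$ be a finite set of blocks, and let $E'\subset E$ contain all short edges of $H$ with no endpoint in $W$. The measure $\Phi_{(H,E',\pi)}$ dominates the following independent family: a copy $\cG_B$ of $\cG$ in each block of $H\setminus W$, and the links between these blocks, each open with probability $t$. Declare a bond $BB'$ of $\Z^d\setminus W$ open in each of these cases:
\begin{itemize}
\item both blocks are in $H$, and an open link joins $\cG_B$ to $\cG_{B'}$;
\item only $B$ is in $H$, and $\cG_B$ meets the class of $\g$;
\item neither block is in $H$.
\end{itemize}
If an infinite open path starts from a block $B$ of $H$, then $\cG_B\lr\g$. By \ref{B2} a bond is closed with probability at most $2\eps$. Sets of bonds with no common block are independent. By~\cite{LSSt}, the open bonds dominate Bernoulli percolation of parameter $1-\eps'$, where $\eps'\to0$ as $\eps\to0$.

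For a finite set of blocks $X$, fix a finite set $\hat X\supset X$ that minimizes $|\partial\hat X|$. Then $|\hat X|\leq(2d|X|)^2$.

\begin{lemma}\label{lem:hull}
Suppose that $E'\subset E$ contains all short edges of $H$ with no endpoint in $\hat X$. Then $\av{\sigma_u}_{(H,E',\pi)}\geq\theta/2$ for every vertex $u\in H$ outside $\hat X$.
\end{lemma}

\begin{proof}
Take $W=\hat X$. Suppose that the open cluster of the block of $u$ is finite, and fill it to get $S$. Each bond of $\partial S$ is closed or ends in $\hat X$. If $k$ of them end in $\hat X$, then $|\partial(\hat X\cup S)|\leq|\partial\hat X|+|\partial S|-2k$. By minimality, at least half of $\partial S$ is closed. By Peierls' argument this has probability at most $\theta/2$. Now use \ref{B1}.
\end{proof}

The case $X=\varnothing$ is the first claim of Theorem~\ref{thm:susc}. The next lemma says that any large set, however scattered, can be reached from infinity at many places.

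\begin{lemma}\label{lem:exposed}
Consider Bernoulli bond percolation of parameter $1-\eps'$ on $\Z^d$, and let $Y\subset\Z^d$ have large cardinality $n$. There are at least $cn^{1/4}$ sites $y_j\in Y$, at mutual distance at least $10$ and each with a neighbour outside $Y$, and independent events $\mathcal E_j$ of probability at least $1-\theta^2/16$, with the following property. Outside an event of probability $e^{-n}$, whenever $\mathcal E_j$ occurs, an infinite open path starts at $y_j$ and never returns to $Y$.
\end{lemma}

\begin{proof}
By the Loomis--Whitney inequality, the projection of $Y$ along some $\rme=\rme_i$ has at least $n^{(d-1)/d}$ points. Tile $\Z^d$ by infinite columns parallel to $\rme$, whose cross-sections are cubes of side $\ell=\lceil n^{1/(2d)}\rceil$. At least $cn^{1/4}$ columns, at mutual distance at least $\ell$, meet $Y$. In the $j$-th one, let $y_j\in Y$ have the largest $i$-th coordinate. Let $\mathcal E_j$ be the event that the bond $\{y_j,y_j+\rme\}$ is open, and that $y_j+\rme$ is connected to the cross-section $10dn$ steps further, inside the part of the column beyond $y_j$.

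Restrict attention to a planar strip of width $\ell$ in the column. If the connection fails, there is a closed dual path of some length $k$ which either has $k\geq\ell$ or passes within distance $k$ of $y_j+\rme$. Hence
\[
\p(\mathcal E_j^c)\leq\eps'+C_d\sum_{k\geq1}k^2(3\eps')^k+C_d\,n\ell(3\eps')^\ell\leq\theta^2/16.
\]
Suppose that $\mathcal E_j$ occurs and that the cluster of $y_j+\rme$ in $Y^c$ is finite. Its contour has at least $10dn$ bonds. At most $2dn$ of them touch $Y$, and the others are closed. Peierls' argument and a union bound over $j$ finish the proof.
\end{proof}

\subsection{Long backbones are connected to $\g$}

We use the notation of Appendix~\ref{app}, on the graph whose vertices are the classes of $\pi$. For an admissible path $\gamma$ avoiding $\g$, let $X(\gamma)$ be the set of blocks that meet a class visited by $\gamma$. Every edge of $\bar\gamma$ has an endpoint in $X(\gamma)$.

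\begin{lemma}\label{lem:disc}
If $|X(\gamma)|=n$, then $\mathbf P_{E\setminus\bar\gamma,E}(\gamma\nlr\g)\leq C\exp(-cn^{1/16})$.
\end{lemma}

\begin{proof}
We may assume $n$ large. Apply Lemma~\ref{lem:exposed} to the set $Y$ formed by $X=X(\gamma)$ and its neighbours. Each block $y_j$ lies outside $X$ and is adjacent to some block $x_j\in X$. Call $(x_j\cup y_j)\cap H$ the $j$-th \emph{cell}; cells are disjoint. Form $k\geq cn^{1/8}$ disjoint groups of $k$ indices. Let $\cK$ be the cluster of $\g$ in $\n_1+\n_2$.

\smallskip\noindent\emph{Step 1: reduction to one group.}
Condition on $\n_1$, on the parities of $\n_2$, and on the values of $\n_2$ off the short edges inside cells. Grow $\cK$, revealing the edges of a cell when $\cK$ first meets it. Each time, with probability at least $c$, all these edges carry a positive current, and then $\cK$ meets $\gamma$. So the probability that $\cK$ meets $k$ cells but not $\gamma$ is at most $(1-c)^k$. It remains to show that $\cK$ misses all cells of a given group with probability at most $Ce^{-c\sqrt k}$.

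If some $y_j$ of the group is outside $H$, then $x_j$ meets the class of $\g$ and there is nothing to prove. Otherwise let $S$ be the union of the $k$ blocks $y_j$ of the group. Let $(\sigma,\omega)$ and $(\sigma',\omega')$ be independent, with laws $\p_{(H,E\setminus\bar\gamma,\pi)}$ and $\p_\tau$. By \eqref{eq:xor}, it suffices to prove
\begin{equation}\label{eq:overlap}
\p\Big(\sum_{v\in S}\sigma_v\sigma'_v\leq0\Big)\leq Ce^{-c\sqrt k}.
\end{equation}

\smallskip\noindent\emph{Step 2: many vertices are connected to $\g$ twice.}
Say that a block of $S$ is \emph{reached} in $\omega$ if one of its vertices is connected to $\g$ without using an edge inside a block of $S$. Consider the following increasing event: at least $(1-\theta^2/8)k$ blocks of $S$ are reached in both $\omega$ and $\omega'$, and contain at least $\theta^2|B|$ vertices connected to $\g$ in both.

Use Section~\ref{sec:bern} with $W=X$ for both configurations. Keep a bond only if it is open for both and the overlap event of \ref{B3} holds at its endpoints in $H$. A bond is then lost with probability at most $6\eps$, so the Bernoulli comparison still applies. By Lemma~\ref{lem:exposed} and Hoeffding's inequality, our event has probability at least $1-Ce^{-ck}$.

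\smallskip\noindent\emph{Step 3: the other clusters are small.}
Condition on the edges of $\omega$ that are not inside a block of $S$. Grow the cluster of $v\in S$, revealing a block of $S$ when the cluster first meets it. If this block is reached, then with probability at least $c$ all its edges are open and $v\lr\g$. Take a union bound over $v$. With probability at least $1-Cke^{-c\sqrt k}$, every cluster not containing $\g$ meets at most $\sqrt k$ reached blocks. The same holds for $\omega'$.

\smallskip\noindent\emph{Step 4: conclusion.}
Fix $\omega,\omega'$ satisfying the events of Steps 2 and 3. The blocks not reached in both contribute at least $-\theta^2|S|/8$ to the sum in \eqref{eq:overlap}. Split the vertices of the other blocks into three sets.
\begin{itemize}
\item Those connected to $\g$ in both configurations contribute at least $\theta^2|S|/2$.
\item Those connected to $\g$ in $\omega$ only contribute a sum $\sum_i\pm a_i$ over clusters of $\omega'$, with independent uniform signs.
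\item Given $\sigma'$, the remaining ones contribute such a sum over clusters of $\omega$.
\end{itemize}
In the last two cases $\sum_i|a_i|\leq|S|$ and $\max_i|a_i|\leq|S|/\sqrt k$. By Hoeffding's inequality, each of these sums is below $-\theta^2|S|/8$ with probability at most $e^{-c\sqrt k}$. This proves \eqref{eq:overlap}.
\end{proof}

\subsection{Gathering the pieces, proof of Theorem~\ref{thm:susc}}

We may assume that $x$ is not in the class of $\g$. By \eqref{eq:cov} and Lemma~\ref{lem:disc}, it suffices to show that
\begin{equation}\label{eq:count}
\sum_{v\in H}\ \sum_{\substack{\gamma:x\to v\text{ avoiding }\g\\|X(\gamma)|\leq n}}\rho_E(\gamma)\leq Cn^3.
\end{equation}
Set $T_0=0$. Given $T_i$, let $X_i=X(\gamma[0,T_i])$, and let $T_{i+1}$ be the first time at which $\gamma$ visits a class having a vertex outside $\hat X_i$. The sets $X_i$ increase strictly, so the last index $i$ with $T_i$ defined is smaller than $n$. Split $\gamma$ at this time into $\gamma_1$ and $\gamma_2$.

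Given $\gamma_1$, the vertex $v$ lies in $\hat X_i$, which leaves at most $Cn^2$ choices. For each of them, the weights $\rho_{E\setminus\bar\gamma_1}(\gamma_2)$ sum to at most $1$ by \eqref{eq:backbone}.

For $i=0$ the path $\gamma_1$ is trivial. For fixed $i\geq1$, no possible $\gamma_1$ is a proper initial segment of another. Every edge of $\bar\gamma_1$ has an endpoint in $\hat X_{i-1}$, and the last class of $\gamma_1$ contains a vertex $u$ outside $\hat X_{i-1}$. By Lemma~\ref{lem:hull} and \eqref{eq:backbone},
\[
\frac\theta2\sum_{\gamma_1}\rho_E(\gamma_1)\leq\sum_{\gamma_1}\rho_E(\gamma_1)\av{\sigma_u}_{(H,E\setminus\bar\gamma_1,\pi)}\leq\sum_{\gamma':x\to\g}\rho_E(\gamma')\leq1.
\]
Summing over $i$ gives \eqref{eq:count}.\qed

\section{Exploration construction and properties}\label{sec:explo}

Revealing a few blocks of a domain need not leave a domain. For instance, the revealed blocks may enclose a region of the minus phase. We show here that a domain can be recovered cheaply, by revealing a little more and flipping spins.

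\subsection{Exploring blocks}

Fix a domain $\tau$. To \emph{explore} a block of $H$ is to reveal $\omega_e$ for all edges with an endpoint in it. A block is \emph{known} if it is explored or outside $H$. Two vertices are \emph{joined} if they are connected through $\pi$ and the revealed open edges.

Known blocks are good or bad. Each good block has a \emph{hub}, which is a set of mutually joined vertices. Blocks outside $H$ are good, with hub $\g$. We maintain two properties:
\begin{enumerate}[label=(\alph*)]
\item the hubs of adjacent good blocks are joined;
\item the hub of a good block is joined to a dense subset of the adjacent face of each unknown neighbour.
\end{enumerate}
Before exploring $B$, fix the dense subsets of its faces provided by (b). Declare $B$ good if some cluster of the open edges inside $B$ meets all of them and is attached by open links to a dense subset of the adjacent face of each unknown neighbour. Choose such a cluster as the hub. We may \emph{request} a vertex $u\in B$ beforehand, in which case the hub is chosen to contain $u$ if possible.

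Let $R$ be the set of edges revealed earlier. It will never contain a short edge with both endpoints in unknown blocks. So Theorem~\ref{thm:blocks} and monotonicity give
\begin{equation}\label{eq:step}
\Phi_\tau(B\text{ is bad}\mid\omega_R)\leq\eps,\qquad\Phi_\tau(B\text{ is good and its hub contains }u\mid\omega_R)\geq\theta/2.
\end{equation}

A \emph{state} consists of a set of explored blocks, the values of the edges touching them, and labels and hubs satisfying (a) and (b). At any time, the \emph{cost} is
\[
\cC=\#\{\text{explored blocks}\}+\sum_{e\text{ revealed}}(J_e+\omega_e).
\]

\begin{theorem}\label{thm:explo}
Fix a state of cost $\cC_0$, and condition $\p_\tau$ on its revealed edges. There is an adaptive procedure that reveals further edges and spins and has the following properties. Let $\cF$ be the information it produces and $\cC$ its final cost. Let $\tilde H$ be the union of the unknown blocks at the end, and $\tilde E$ the set of unrevealed edges. There are an $\cF$-measurable domain $\tilde\tau=(\tilde H,\tilde E,\tilde\pi)$ and an $\cF$-measurable function $s:\tilde H\to\{\pm1\}$ such that:
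\begin{enumerate}[label=(\roman*)]
\item given $\cF$, the pair $(s\sigma_{\tilde H},\omega_{\tilde E})$ has law $\p_{\tilde\tau}$, where $\sigma_{\tilde H}$ is the restriction of $\sigma$;
\item $s=-1$ on at most $C\cC^2$ vertices;
\item $\E[e^{c\cC}]\leq e^{C\cC_0}$.
\end{enumerate}
The partition $\tilde\pi$ is obtained by merging joined vertices, merging all hubs with $\g$, and restricting to $\tilde H\cup\{\g\}$.
\end{theorem}

\subsection{The procedure}

The \emph{colour} of a good block is the spin of its hub. We first reveal the colours of all good blocks of the state. Afterwards we reveal the colour of each good block as it is found. By (a), adjacent good blocks have the same colour. Let $\cM$ be the set of good blocks of colour $-1$.

To \emph{settle} is to explore unknown star-neighbours of bad blocks until there are none. A \emph{wall} is a bond between two known blocks, exactly one of which is in $\cM$. Every wall has a bad endpoint. After settling, a unit square of $\Z^d$ that contains a wall has four known corners, so it contains an even number of walls. As $d\geq2$, the set of walls is then $\partial U$ for a unique finite set of blocks $U$.

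Define the \emph{sign} $s$ to be $-1$ on $U$ and $+1$ elsewhere. Vertices and hubs inherit the sign of their block. A known block is \emph{misplaced} if it lies in $U\triangle\cM$. Two adjacent known blocks are either both misplaced or both not. If no block is misplaced, the spin of every hub equals its sign. A \emph{terminal} is a hub or a vertex of an unknown block.

We settle, and then repeatedly apply the first applicable rule below, until none applies.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} \emph{Search.} If a block $B$ is misplaced, explore the first unknown block among $B+\rme_1,B+2\rme_1,\dots$, and settle. Repeat until $B$ is no longer misplaced.
\item\label{R2} \emph{Probe.} If two terminals of opposite signs are joined, at least one of them is not a hub. Explore the block of each one that is not a hub, requesting that terminal. Then settle.
\item\label{R3} \emph{Test.} If an unrevealed edge has endpoints of opposite signs, reveal it.
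\end{enumerate}
In \ref{R1}, translations refer to the lattice of blocks. The ray does contain an unknown block, since otherwise all its blocks would be misplaced, whereas $U\triangle\cM$ is finite. In \ref{R3} the edge is not short, since adjacent blocks of opposite signs are both known. Each rule reveals something, so the procedure stops.

Let $b$ be the final number of bad blocks, including those of the initial state. Call a probe \emph{quiet} if its one or two blocks are good and their colours equal their signs.

\begin{lemma}\label{lem:account}
Settling explores at most $3^db$ blocks in total. The searches explore at most $b$ blocks along their rays. At most $2b$ probes are not quiet. The number of tests that find an open edge is at most the number of probes.
\end{lemma}

\begin{proof}
The first claim is clear. Consider the last round of a search, which begins by exploring $B+j\rme_1$. The bad blocks found in this round form a star-connected set, which contains $B+j\rme_1$ if it is non-empty. The round changes $U$ into a set $U'$ with $B\in U\triangle U'$. Hence the ray $B,B-\rme_1,\dots$ contains a new wall. Its bad endpoint was found in this round, because older bad blocks had no unknown neighbour. So the round finds at least $j$ bad blocks, while the whole search explores at most $j$ blocks along its ray. This proves the second claim, and shows that there are at most $b$ searches.

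A probe that is not quiet either finds a bad block, or leaves $U$ unchanged and creates a misplaced block. In the latter case it is followed by a search. Finally, a test that finds an open edge is followed by a probe.
\end{proof}

\subsection{Gathering the pieces, proof of Theorem~\ref{thm:explo}}

At the end, every known neighbour of an unknown block is good. By (b), $\tilde\tau$ is a domain. Given $\cF$, the unrevealed configuration has the Edwards--Sokal weights on $\tilde E$, subject to two constraints: joined vertices have equal spins, and hubs have their revealed spins.

Since \ref{R1} and \ref{R2} do not apply, $s$ itself satisfies these constraints. Since \ref{R3} does not apply, multiplying the spins by $s$ does not change the weights. This proves (i). Item (ii) follows from $|U|\leq(2db)^2$.

For (iii), view the possible histories as a tree. A step is the initial revealing of colours, a single block explored while settling or along a ray, the one or two blocks of a probe, or a test. To each outcome of a step, attach the $\Phi_\tau$-probability $q$ of its edge values given the earlier edge values. Colours are ignored in $q$, so the probability of a history is at most the product of its $q$'s.

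We choose weights $w$ with $\sum qw\leq1$ at each step, where the sum is over all outcomes, colours included. The product $W$ of the weights along the history then satisfies $\E W\leq1$. Let $N_0$ be the number of blocks of the initial state. Fix $\alpha,\lambda>0$, depending only on $\theta$, such that $(1-\theta^2/4)e^{2\alpha}+9\lambda\leq1$.
\begin{itemize}
\item The initial colours get weight $2^{-N_0}$.
\item A single block gets weight $\lambda$ if it is good and $\lambda\eps^{-1/2}$ if it is bad. By \eqref{eq:step}, $\sum qw\leq\lambda(2+\sqrt\eps)\leq1$.
\item A quiet probe gets weight $e^{2\alpha}$. Any other probe gets weight $\lambda\eps^{-j/2}$, where $j$ is the number of its bad blocks; these outcomes contribute at most $\lambda(2+\sqrt\eps)^2\leq9\lambda$. In a quiet probe the colours are prescribed. Moreover some requested vertex is outside its hub, since otherwise two hubs of opposite spins would be joined. By \eqref{eq:step}, quiet outcomes contribute at most $(1-\theta^2/4)e^{2\alpha}$.
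\item A test of $e$ gets weight $e^{-\alpha}$ if $e$ is open and $e^{cJ_e}$ if it is closed. The open outcome has $q\geq\tanh(\beta J_e)$, so $\sum qw\leq1$ for small $c$.
\end{itemize}
Let $T$ be the number of quiet probes and $I$ the sum of $J_e$ over tested edges. By Lemma~\ref{lem:account},
\[
W\geq2^{-N_0}\lambda^{(3^d+3)b}\,\eps^{-(b-N_0)/2}\,e^{2\alpha T-\alpha(T+2b)+cI}\geq e^{-CN_0}e^{\alpha(T+b)+cI},
\]
because $\eps$ is small in terms of $d$ and $\theta$.

The final number $N$ of explored blocks is at most $N_0+C(T+b)$. The final set $\tilde R$ of revealed edges has $J(\tilde R)\leq CN+I$. Hence $\E e^{c(N+J(\tilde R))}\leq e^{CN_0}$.

Finally, given all spins and all other edges, an edge $e$ is open with probability at most $2\beta J_e$. So the number $O$ of open edges revealed by the procedure satisfies $\E e^{O-4\beta J(\tilde R)}\leq1$. As $\cC\leq\cC_0+N+J(\tilde R)+O$, H\"older's inequality gives (iii).\qed

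\section{Proof of the main result}\label{sec:proof}

For a domain $\tau$ and $z\in\mathbb C$, put
\[
F_\tau(z)=\Big\langle\exp\Big(-z\sum_{e\in E}J_e(1-\sigma_e)\Big)\Big\rangle_\tau.
\]
This is the ratio of the partition functions at $\beta+z$ and at $\beta$. On a disc centred at $0$ where it has no zero, let $f(\tau)=\log F_\tau(z)$ be the branch that vanishes at $z=0$. Let $K$ be a large integer, and set
\[
\eta=K^{-d-1},\qquad\delta=K^{-4d},\qquad r=\delta^2.
\]
The constants $c,C$ do not depend on $K$. Both theorems will follow from the next lemma.

\begin{lemma}\label{lem:main}
If $K$ is large enough, then for every domain $\tau$, all $x,y\in H\cup\{\g\}$ and $|z|\leq r$,
\begin{equation}\label{eq:hyp}
F_\tau(z)\neq0\qquad\text{and}\qquad|f(\tau^{xy})-f(\tau)|\leq\delta\big(\Psi(\tau^{xy})-\Psi(\tau)+\eta\big).
\end{equation}
\end{lemma}

Fix a finite union of blocks, and consider only the finitely many domains contained in it. In Sections~\ref{sec:lip} and~\ref{sec:contr} we assume that \eqref{eq:hyp} holds for all of them on a disc $|z|\leq r'$, with $r'\leq r$. We show that the inequality is then strict on this disc.

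\subsection{Changing the domain}\label{sec:lip}

For $R\subset E$, define
\[
w_R(\omega)=\prod_{e\in R:\,\omega_e=0}e^{-2zJ_e}\prod_{e\in R:\,\omega_e=1}\frac{1-e^{-2(\beta+z)J_e}}{1-e^{-2\beta J_e}}.
\]
The Edwards--Sokal expansion gives $F_\tau(z)=\E_\tau[w_E]$. Also $|\log w_R|\leq C|z|\sum_{e\in R}(J_e+\omega_e)$.

\begin{lemma}\label{lem:lip}
Consider an exploration of $\tau$ of cost $\cC$. Remove the explored blocks and the revealed edges, merge joined vertices, and merge some hubs with $\g$. If the result $\tilde\tau$ is a domain, then
\[
|\Psi(\tilde\tau)-\Psi(\tau)|\leq C\cC\qquad\text{and}\qquad|f(\tilde\tau)-f(\tau)|\leq C\delta\cC.
\]
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:Psi} and \eqref{eq:hyp}, one merge changes $\Psi$ by at most $C$ and $f$ by at most $C\delta$.

Let $\tau_-$ be a domain $\tau_+$ with one non-short edge $e=\{u,v\}$ deleted, and let $a=\Phi_{\tau_+}(\omega_e=1)\leq2\beta J_e$. Conditioning on $\omega_e$ gives
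\[
\Psi(\tau_+)=(1-a)\Psi(\tau_-)+a\Psi(\tau_-^{uv}),\qquad F_{\tau_+}=(1-a)e^{-2zJ_e}F_{\tau_-}+a(1+O(|z|))F_{\tau_-^{uv}}.
\]
Thus $F_{\tau_+}/F_{\tau_-}=1+O(\delta J_e)$ on the whole disc. The deletion changes $\Psi$ by at most $CJ_e$ and $f$ by at most $C\delta J_e$.

Let $P$ consist of the vertices of the explored blocks, those of the faces adjacent to them, and the endpoints of revealed open edges. Then $|P|\leq C\cC$. Starting from $\tau$, merge $P$ with $\g$ and delete the revealed non-short edges. Then remove the explored blocks and their remaining edges. This last operation leaves $F$ unchanged and changes $\Psi$ by at most $C\cC$. The domain so obtained can also be reached from $\tilde\tau$ by at most $|P|$ merges.
\end{proof}

\subsection{The contraction estimate}\label{sec:contr}

Let $x\in H$ and $y\in H\cup\{\g\}$ lie in different classes. Write
\[
\tau'=\tau^{xy},\qquad\Delta=\Psi(\tau')-\Psi(\tau),\qquad\zeta=1-\av{\sigma_x\sigma_y}_\tau.
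\]
Let $B_x,B_y$ be the blocks of $x$ and $y$; if $y=\g$, omit $B_y$ in what follows.

Sample $\omega\sim\Phi_\tau$ and $\omega'\sim\Phi_{\tau'}$ edge by edge with common uniform variables, so that $\omega\leq\omega'$. The order of the edges, the labels and the hubs are determined by $\omega$ alone, as follows.
\begin{enumerate}
\item Explore $B_x$ requesting $x$, and then $B_y$ (if different) requesting $y$.
\item Explore all blocks of $H$ within sup-distance $K+1$ of $\{B_x,B_y\}$, and settle, without looking at colours. Let $Y$ consist of the bad blocks and of all blocks within distance $K$ of $\{B_x,B_y\}$.
\item Explore the unknown blocks in the finite components of $Y^c$.
\end{enumerate}
We abort if we are about to explore a block at distance more than $10K$ from $\{B_x,B_y\}$. This is the \emph{first stage}. Let $\cA$ be the event that it is not aborted. Let $R$ be the set of edges it reveals, $H_1$ the union of the blocks it leaves unknown, and $\cF_1$ the information it produces.

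Given $\cF_1$, the configurations have laws $\Phi_\tau(\cdot\mid\omega_R)$ and $\Phi_{\tau'}(\cdot\mid\omega'_R)$. Since $\omega\leq\omega'$, the labels and hubs define a state for both $\tau$ and $\tau'$. We complete $\omega,\omega'$ with Edwards--Sokal spins $\sigma,\sigma'$.

Call an explored block a \emph{rim} block if it is adjacent to $H_1$. The next lemma shows that, on $\cA$, rim blocks are good. Let $\cB$ be the event that $\cA$ occurs and $\sigma=+1$ on all rim hubs, and define $\cB'$ in the same way with $\sigma'$. Let $\cD$ be the event that $\cA$ occurs and that $x,y$ are joined by $\pi$ and $\omega_R$ once the rim hubs are merged with $\g$.

\begin{lemma}\label{lem:stage}
On $\cA$ all rim blocks are good. For $K$ large, $\p(\cB^c)$ and $\p(\cB'^c)$ are at most $e^{-K/2}$, and $\p(\cD)\geq c_1$, where $c_1>0$ does not depend on $K$.
\end{lemma}

\begin{proof}
On $\cA$, all star-neighbours of $Y$ are known, and those outside $Y$ are good. The set $H_1$ lies in the infinite component of $Y^c$. So a rim block lies in this component too, and is a star-neighbour of some star-connected component $Y_0$ of $Y$. This component contains a box of radius $K$.

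For a finite star-connected set $Y_0$, the star-neighbours of $Y_0$ that lie in the infinite component of $Y_0^c$ form a connected set (Kesten's lemma, see~\cite{Tim}). Hence every rim block belongs to a connected set of good blocks of diameter at least $K$.

To estimate probabilities, go on to explore all of $H$ in a fixed order. By \eqref{eq:step}, any $k$ given blocks are all bad with probability at most $\eps^k$. Aborting requires a star-connected set of at least $K$ bad blocks that comes within distance $K+1$ of $\{B_x,B_y\}$. So $\p(\cA^c)\leq CK^de^{-K}$.

By Peierls' argument, the same bound holds for the event that some block within distance $10K$ lies in a finite component of good blocks of diameter at least $K$. By (a), the hubs of an infinite component are connected to $\g$ in $\omega$, hence also in $\omega'$. This gives the bounds on $\cB$ and $\cB'$.

If $B_x=B_y$, all edges of this block are open with probability at least $c$, which gives the bound on $\cD$. Otherwise, with probability at least $\theta^2/4$ the requested vertices lie in their hubs. By Peierls' argument, with probability at least $1-\theta^2/8$ their blocks lie in infinite components of good blocks. Follow an infinite good path from such a block until it first meets a rim block or leaves $H$. By (a), the hubs along it are joined in the first stage. So these two events and $\cA$ imply $\cD$.
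\end{proof}

On $\cA$, define $\tau_1$ and $\tau_1'$ on $(H_1,E\setminus R)$ by merging the rim hubs with $\g$, and merging the vertices joined in $(\tau,\omega_R)$ and in $(\tau',\omega'_R)$ respectively. Both are domains. Given $\cF_1$ and $\cB$, the unrevealed part of $(\sigma,\omega)$ has law $\p_{\tau_1}$. The same holds with primes.

\begin{lemma}\label{lem:mean}
The following estimates hold, together with their primed versions:
\begin{align}
\E\big[\one_\cA(f(\tau_1)-f(\tau))\big]&=O(\delta^2K^{2d}),\label{eq:meanf}\\
\E\big[\one_\cA\Psi(\tau_1)\big]&=\E\Big[\one_\cA\sum_{v\in H_1}\one_{v\lr\g}\Big]+O(K^{2d}e^{-K/4}).\label{eq:meanPsi}
\end{align}
\end{lemma}

\begin{proof}
The primed case is identical. Run the procedure of Theorem~\ref{thm:explo} from the state produced by the first stage, aborted or not. It yields $\cF$, $\tilde\tau$, a set $\tilde R$ of revealed edges and a cost $\cC$. It begins by revealing colours, so $\cB\in\cF$.

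The first stage stays in a fixed set of $O(K^d)$ blocks. The number of open edges touching them is dominated by a sum of independent Bernoulli variables of total mean $O(K^d)$. Hence Theorem~\ref{thm:explo}(iii) gives $\E e^{c\cC}\leq e^{CK^d}$. By Jensen's inequality,
\begin{equation}\label{eq:cost}
\E\exp(\cC/K^d)\leq C.
\end{equation}

On $\cA$, put $\Xi=\log w_R+f(\tau_1)-f(\tau)$. Split $F_\tau=\E[w_E]$ according to $\cB$, and use Theorem~\ref{thm:explo}(i) on $\cB^c$. The weight $w_E$ depends on $\omega$ only, so the spin flip does not affect it. We get
\[
1=\E\big[\one_\cB e^{\Xi}\big]+\E\big[\one_{\cB^c}\,w_{\tilde R}\,F_{\tilde\tau}/F_\tau\big].
\]
By Lemma~\ref{lem:lip}, $|\Xi|\leq C\delta\cC$ and $|w_{\tilde R}F_{\tilde\tau}/F_\tau|\leq e^{C\delta\cC}$. Lemma~\ref{lem:stage}, \eqref{eq:cost} and the Cauchy--Schwarz inequality give $\E[\one_\cA(e^\Xi-1)]=O(e^{-K/4})$. Moreover, by \eqref{eq:cost},
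\[
\E\big[\one_\cA|e^\Xi-1-\Xi|\big]\leq C\delta^2K^{2d},\qquad\E|\log w_R|\leq C\delta^2K^d.
\]
This proves \eqref{eq:meanf}.

Given $\cF_1$ and $\cB$, the mean of $\sum_{v\in H_1}\sigma_v$ is $\Psi(\tau_1)$. On $\cA\setminus\cB$, its mean given $\cF$ is $\Psi(\tilde\tau)+O(\cC^2)$, by Theorem~\ref{thm:explo}(i) and (ii). By Lemma~\ref{lem:lip}, this equals $\Psi(\tau_1)+O(\cC^2)$. Finally $\E[\one_{\cB^c}\cC^2]=O(K^{2d}e^{-K/4})$, and the mean of $\sigma_v$ given the edge configurations is $\one_{v\lr\g}$. This proves \eqref{eq:meanPsi}.
\end{proof}

\begin{lemma}\label{lem:contr}
For $K$ large, $|f(\tau')-f(\tau)|\leq\delta\big(\Delta+(1-c_1/2)\eta\big)$.
\end{lemma}

\begin{proof}
On $\cA$, the domain $\tau_1'$ is obtained from $\tau_1$ by at most
\[
\nu=\one_{\cD^c}+\sum_{e\in R}(\omega'_e-\omega_e)
\]
merges. Applying \eqref{eq:hyp} to each of them and summing gives
\[
|f(\tau_1')-f(\tau_1)|\leq\delta\big(\Psi(\tau_1')-\Psi(\tau_1)+\eta\nu\big).
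\]
Subtract the two versions of \eqref{eq:meanf}, and use $|f(\tau')-f(\tau)|\,\p(\cA^c)\leq Ce^{-K/2}$. We obtain
\begin{equation}\label{eq:rec}
|f(\tau')-f(\tau)|\leq\delta\,\E\big[\one_\cA(\Psi(\tau_1')-\Psi(\tau_1))\big]+\delta\eta\,\E\nu+C\delta^2K^{2d}.
\end{equation}

The measure $\av{\cdot}_{\tau'}$ is $\av{\cdot}_\tau$ conditioned on the event $\sigma_x=\sigma_y$, which has probability $1-\zeta/2$. Since $\Phi_\tau(\omega_e=1)=p_e\p_\tau(\sigma_e=1)$, we get $\E[\omega'_e-\omega_e]\leq p_e\zeta/2$. Summing over the edges that the first stage could reveal,
\[
\E\nu\leq1-c_1+CK^d\zeta.
\]
The same conditioning and Theorem~\ref{thm:susc} give
\[
\av{\sigma_x+\sigma_y}_{\tau'}-\av{\sigma_x+\sigma_y}_\tau=\av{\sigma_x+\sigma_y}_\tau\,\frac{\zeta}{2-\zeta}\geq\frac{\theta\zeta}2.
\]
Now $H_1\subset H\setminus\{x,y\}$, and every vertex connected to $\g$ in $(\tau,\omega)$ is also connected to $\g$ in $(\tau',\omega')$. So \eqref{eq:meanPsi} yields
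\[
\E\big[\one_\cA(\Psi(\tau_1')-\Psi(\tau_1))\big]\leq\Delta-\theta\zeta/2+CK^{2d}e^{-K/4}.
\]
Insert these bounds in \eqref{eq:rec}:
\[
\delta^{-1}|f(\tau')-f(\tau)|\leq\Delta+(1-c_1)\eta+\big(CK^d\eta-\theta/2\big)\zeta+CK^{2d}\big(\delta+e^{-K/4}\big).
\]
For $K$ large the coefficient of $\zeta$ is negative. The last term is $O(K^{-2d})$, which is at most $c_1\eta/2$ because $d\geq2$.
\end{proof}

\subsection{Absence of zeros and analyticity}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The choice of $K$ above did not depend on the finite family of domains. Let $r'$ be the supremum of the radii in $[0,r]$ such that \eqref{eq:hyp} holds for the whole family on the closed disc. It does hold at $z=0$.

Merging all of $H$ with $\g$ gives a domain with $F\equiv1$. So \eqref{eq:hyp} implies $|f(\tau)|\leq C|H|$ for $|z|<r'$. By continuity, no $F_\tau$ vanishes on $|z|\leq r'$, and \eqref{eq:hyp} holds there. By Lemma~\ref{lem:contr}, the inequality is strict on this closed disc. As the family is finite, \eqref{eq:hyp} holds on a larger disc. Hence $r'=r$.
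\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:corr}]
Let $V$ be finite, and let $H$ be a large cube of blocks whose outer faces do not meet $V$. Let $E$ consist of all edges inside $H$, and let $\pi$ merge $H\setminus V$ with $\g$. This is a domain. As $H\uparrow\bbL$, its function $F_\tau(z)$ converges locally uniformly to $Z^+_{V,\beta+z}/Z^+_{V,\beta}$.

Removing a vertex from $V$ amounts to one merge. By Lemma~\ref{lem:main} and Corollary~\ref{cor:Psi}, the limit is therefore of the form $e^{f_V(z)}$, with $f_V$ analytic on $|z|<r$, $f_V(0)=0$, and
\[
|f_V(z)-f_{V\setminus A}(z)|\leq C|A|\qquad(A\subset V).
\]
This proves Theorem~\ref{thm:corr}(i). Taking $A=V$ shows that the functions $f_V/|V|$ are uniformly bounded. For real $z$ they converge along cubes to $\psi(\beta+z)-\psi(\beta)$. Vitali's theorem gives Theorem~\ref{thm:main}.

Next, for $A\subset V$,
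\[
\big|\av{\one_{\sigma\equiv+1\text{ on }A}}^+_{V,\beta+z}\big|=\av{\one_{\sigma\equiv+1\text{ on }A}}^+_{V,\beta}\,\big|e^{f_{V\setminus A}(z)-f_V(z)}\big|\leq e^{C|A|}.
\]
Expanding $\sigma_A=\prod_{x\in A}(2\one_{\sigma_x=1}-1)$ gives $|\av{\sigma_A}^+_{V,\beta+z}|\leq(1+2e^C)^{|A|}$. A second application of Vitali's theorem gives Theorem~\ref{thm:corr}(ii).
\end{proof}

\appendix
\section{Random currents}\label{app}

We collect the standard facts used in Section~\ref{sec:susc}; see~\cite{Aiz,ABF,ADS}. The vertices are the classes of $\pi$. Edges inside a class play no role and are ignored.

\subsection*{The switching lemma}
A current on $E'\subset E$ is a map $\n:E'\to\{0,1,2,\dots\}$. Its weight is $\mathrm w(\n)=\prod_e(\beta J_e)^{\n_e}/\n_e!$, and $\partial\n$ is the set of vertices with odd total current. Let $\mathcal Z_{E'}(A)$ be the total weight of the currents with $\partial\n=A$. Then $\av{\sigma_A}_{(H,E',\pi)}=\mathcal Z_{E'}(A)/\mathcal Z_{E'}(\varnothing)$, where $A$ is replaced by $A\triangle\{\g\}$ if $|A|$ is odd.

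Connectivity in a current uses the edges where it is positive. For $\n_1$ on $E'$, $\n_2$ on $E$, and sets $A,A'$ of even size,
\[
\mathcal Z_{E'}(A)\,\mathcal Z_E(A')=\sum_{\partial\n_1=\varnothing,\ \partial\n_2=A\triangle A'}\mathrm w(\n_1)\mathrm w(\n_2)\one_{\mathcal P_A}.
\]
Here $\mathcal P_A$ is the event that each cluster of $(\n_1+\n_2)|_{E'}$ contains an even number of points of $A$. We write $\mathbf P_{E',E}$ for the law of two independent sourceless currents on $E'$ and on $E$.

\subsection*{Products of spins}
Under $\mathbf P_{E',E}$, give independent uniform signs $\xi$ to the clusters of $(\n_1+\n_2)|_{E'}$, except that the cluster of $\g$ gets $+1$. The switching lemma with $A=A'$ shows that $\xi$ has the same moments, hence the same law, as the product $\sigma\sigma'$ of independent Ising configurations on $E'$ and on $E$. (For $E'=E$ this observation is in~\cite{Lis}.) On the event $S\nlr\g$, the sum $\sum_{v\in S}\xi_v$ is conditionally symmetric. Therefore
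\begin{equation}\label{eq:xor}
\mathbf P_{E',E}(S\nlr\g)\leq2\,\p\Big(\sum_{v\in S}\sigma_v\sigma'_v\leq0\Big).
\end{equation}

\subsection*{The backbone}
Order the edges. A step of a path from $u$ along $e$ \emph{cancels} $e$ and all earlier edges at $u$. A path $\gamma$ is \emph{admissible} if it never uses an edge cancelled by a previous step, and $\bar\gamma$ is the set of edges it cancels. We write $\gamma:x\to v$ for an admissible path from $x$ that is stopped on its first visit to $v$.

A current with sources $\{x,v\}$ has a \emph{backbone} $\gamma:x\to v$, obtained by always following the first uncancelled odd edge. Given the backbone, the current on $E\setminus\bar\gamma$ is distributed as a sourceless one. The currents with backbone $\gamma$ have total weight $\rho_E(\gamma)\mathcal Z_E(\varnothing)$, where
\[
\rho_E(\gamma)=\frac{\mathcal Z_{E\setminus\bar\gamma}(\varnothing)}{\mathcal Z_E(\varnothing)}\prod_{e\in\gamma}\tanh(\beta J_e)\prod_{e\in\bar\gamma}\cosh(\beta J_e).
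\]
Consequently,
\begin{equation}\label{eq:backbone}
\sum_{\gamma:x\to v}\rho_E(\gamma)=\av{\sigma_x\sigma_v}_{(H,E,\pi)},\qquad\rho_E(\gamma_1\gamma_2)=\rho_E(\gamma_1)\rho_{E\setminus\bar\gamma_1}(\gamma_2).
\end{equation}
By the switching lemma, $\mathcal Z_E(\varnothing)^2\av{\sigma_x;\sigma_v}_\tau$ is the weight of the pairs of currents with sources $\{x\}\triangle\{v\}$ and $\varnothing$ in whose sum $x\nlr\g$. Conditioning on the backbone gives
\begin{equation}\label{eq:cov}
0\leq\av{\sigma_x;\sigma_v}_\tau\leq\sum_{\gamma:x\to v\text{ avoiding }\g}\rho_E(\gamma)\,\mathbf P_{E\setminus\bar\gamma,E}(\gamma\nlr\g).
\end{equation}
When $x$ and $v$ are in the same class, the only path is the trivial one, of weight $1$.

\end{document}
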